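\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\hket}[1]{|#1\rangle_{\bullet}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tP}{\tilde P}
\newcommand{\cG}{\check\Gamma}

\title{Baxter Q-Operators for the Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baxter's Q-operators are available for spin chains based on ordinary Yangians
and quantum affine algebras, but they have been missing for the one-dimensional
Hubbard model. Here we construct them in closed form, for a twisted chain of any
length and at any coupling. We introduce two copies of the operator attached to
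the fermionic node and fix their interaction terms by requiring the copies to be
compatible. We prove that the resulting operators commute and obey the
$\mathfrak{sl}(2|2)$ Q-system, and that Shastry's transfer matrix is one of their
Wronskians. The Lieb--Wu equations follow without an ansatz for the wave function.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Overview}

In his solution of the eight-vertex model, Baxter \cite{Baxter} introduced an
operator which commutes with the transfer matrix and whose eigenvalues vanish at
the Bethe roots. Such Q-operators are now regarded as the basic objects of an
integrable chain. They satisfy bilinear functional relations, the Q-system, from
which the Bethe equations follow, and the transfer matrices are determinants
built from them.

Two methods of construction have been particularly successful. The first writes
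the Q-operator as an integral kernel which factorizes along the chain
\cite{PG,Derkachov}. The second takes traces over oscillator representations
\cite{BLZ}. It has been developed for rational chains \cite{BLMS}, for
superalgebras \cite{BT,FLMS} and for general untwisted quantum affine algebras
\cite{FH}; see \cite{KLT} for a further construction for $\mathfrak{gl}(n|m)$.
In all of these cases the underlying R-matrix depends only on the difference or
ratio of two spectral parameters.

The Hubbard chain \cite{Book} lies outside this class. It was solved by Lieb and
Wu \cite{LW}, Shastry found its commuting transfer matrices \cite{Shastry,OWA},
and their eigenvalues were obtained by the algebraic Bethe ansatz \cite{MR}. Its
R-matrix is not of difference form and belongs to a central extension of
$\mathfrak{sl}(2|2)$, the same one that governs the AdS/CFT worldsheet
\cite{Beisert}. The Q-system of the model is known at the level of functions
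\cite{CCMT,EV}, and it is a close relative of the AdS/CFT quantum spectral curve
\cite{GKLV}. At the level of operators one has fused transfer matrices \cite{BLN},
a Lax operator with an infinite-dimensional auxiliary space \cite{PP}, and explicit
formulas for all local charges \cite{Fukai}. To our knowledge, the Q-operators
themselves have not been constructed. This is the problem that we solve.

Our construction resembles an idea of Beisert, Galleas and Matsumoto \cite{BGM}. They
obtained the quantum affine algebra of the deformed Hubbard chain by adding a
second copy of the fermionic node to the Dynkin diagram of $\mathfrak{sl}(2|2)$.
The second copy is represented like the first with the spectral variables
inverted, and the terms which mix the two are dictated by compatibility. Here the
copies are Q-operators in place of algebra generators. Compatibility of
two copies leads to the normal ordered exponential
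\begin{equation}\label{intro}
P(t)={:}\exp\bigl(-t\,c^\dagger Sc-tg\,\eta^\dagger(1-S^{-1})^{-1}\eta\bigr){:}\;,
\end{equation}
where $S$ is the lattice shift, $\eta_j$ annihilates an on-site pair and $g$ is
the coupling. The Hamiltonian is the difference of the leading coefficients of
the two copies. Products with one factor from each copy give the Q-operators of
the bosonic nodes as well as Shastry's transfer matrix. The proofs are self-contained
and need neither the Yang--Baxter equation nor the Bethe ansatz. As in the
oscillator constructions, the boundary conditions must be twisted.

\medskip
We fix the notation for the model in Sec.~\ref{sec:model} and derive the
operators in Sec.~\ref{sec:derivation}. Sec.~\ref{sec:system} collects them and
proves their functional relations, which are our main result. The transfer matrix
is treated in Sec.~\ref{sec:transfer} and the spectrum in Sec.~\ref{sec:spectrum}.
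Sec.~\ref{sec:concl} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Twisted Hubbard Chain}
\label{sec:model}

\paragraph{Hamiltonian.}

On $L\geq2$ sites the Hamiltonian reads
\begin{equation}
H_{\rm Hub}=-\sum_{j,\sigma}\bigl(\hat c^\dagger_{j+1,\sigma}\hat c_{j\sigma}
+\hat c^\dagger_{j\sigma}\hat c_{j+1,\sigma}\bigr)+U\sum_j n_{j\up}n_{j\dn},
\qquad
\hat c_{j+L,\sigma}=e^{i\varphi_\sigma}\hat c_{j\sigma}.
\end{equation}
It conserves the particle numbers $N_\up$, $N_\dn$, and we put $N=N_\up+N_\dn$.
It is convenient to introduce
\begin{equation}\label{gauge}
c_{j\sigma}=i^{-j}\hat c_{j\sigma},\qquad
\eta_j=c_{j\dn}c_{j\up},\qquad
g=-iU,\qquad
\phi_\sigma=i^Le^{-i\varphi_\sigma},\qquad
\Phi=\phi_\up\phi_\dn .
\end{equation}
Let $S_\phi$ be the $L\times L$ matrix whose non-zero entries are $S_{j+1,j}=1$
and $S_{1,L}=\phi$. It obeys $S_\phi^L=\phi$ and $S_\phi^{\rm T}=S_{1/\phi}^{-1}$.
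We extend row vectors by $v_{j+L}=\phi v_j$ and column vectors by
$\psi_{j+L}=\phi^{-1}\psi_j$, so that
\begin{equation}
(vS)_j=v_{j+1},\qquad (S\psi)_j=\psi_{j-1}.
\end{equation}
The twist is $\phi_\sigma$ for fermions of spin $\sigma$ and $\Phi$ for pairs,
and we usually omit it. With sums over sites and spins implied,
\begin{equation}\label{H}
H=-iH_{\rm Hub}=c^\dagger(S-S^{-1})c+g\,\eta^\dagger\eta .
\end{equation}
From now on $g$ is any complex number, and the twists are any non-zero complex
numbers with
\begin{equation}\label{twist}
\phi_\up\neq\phi_\dn,\qquad \phi_\up\phi_\dn\neq1 .
\end{equation}

\paragraph{Kernels.}

Let $v_{j\sigma}$ and $\psi_{j\sigma}$ be Grassmann variables which anticommute
with the fermion operators. The coherent states
\begin{equation}
\bra{v}=\bra{0}e^{vc},\qquad \ket{\psi}=e^{c^\dagger\psi}\ket{0},\qquad
\langle v|\psi\rangle=e^{v\psi}
\end{equation}
obey $\bra{v}c^\dagger=v\bra{v}$ and $c\ket{\psi}=\psi\ket{\psi}$. An operator $O$
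is determined by its kernel $\bra{v}O\ket{\psi}$. For an odd doublet
$x=(x_\up,x_\dn)$ we write
\begin{equation}
\bar\pi(x)=x_\up x_\dn,\qquad \pi(x)=x_\dn x_\up,\qquad
\bar\pi_j=\bar\pi(v_j),\qquad \pi_j=\pi(\psi_j).
\end{equation}
We shall often use that $x_\sigma\pi(x)=0$. On a single site, for odd doublets
$\bar a,a$ and even $\beta,\gamma$,
\begin{align}\label{site}
\bra{0}e^{\bar ac+\beta\eta}&=\bra{0}\bigl[1+\bar ac+(\bar\pi(\bar a)+\beta)\eta\bigr],
\nonumber\\
e^{c^\dagger a+\gamma\eta^\dagger}\ket{0}&=\bigl[1+c^\dagger a+(\pi(a)+\gamma)\eta^\dagger\bigr]\ket{0}.
\end{align}

\paragraph{Gaussian Operators.}

For a matrix $M$ with commuting entries, $\Gamma(M)$ denotes the operator with
kernel $e^{vM\psi}$. It acts by $\bra{v}\Gamma(M)=\bra{vM}$. Let $\mathcal C_\sigma$
be the automorphism of the fermion algebra which exchanges $c_{j\sigma}$ with
$c^\dagger_{j\sigma}$ and fixes the other spin. For matrices acting on the up spins
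we put $\cG(M)=\mathcal C_\up\bigl(\Gamma(M^{\rm T})\bigr)$. Then
\begin{gather}
\Gamma(MM')=\Gamma(M)\Gamma(M'),\qquad \cG(MM')=\cG(M')\cG(M),
\nonumber\\
\Gamma(M)\cG(M)=\cG(M)\Gamma(M)=\det M .\label{Gamma}
\end{gather}
The last line follows for $M=e^m$ from $\Gamma=\exp(c^\dagger mc)$ and
$\cG=\exp(\operatorname{tr}m-c^\dagger mc)$. As a polynomial identity it holds
over any commutative $\mathbb C$-algebra.

\paragraph{Transfer Matrix.}

Add an auxiliary site $0$. Let $\mathcal L_j$ be the operator $\Gamma(r)$ acting
on the modes $(c_{0\sigma},c_{j\sigma})$ of both spins, and define
\begin{equation}
r=\begin{pmatrix}\lambda&-1\\1-\lambda^2&\lambda\end{pmatrix},\qquad
\Omega=\omega^{(n_{0\up}-n_{0\dn})^2},\qquad
\Theta=\phi_\up^{1-n_{0\up}}\phi_\dn^{1-n_{0\dn}} .
\end{equation}
Shastry's transfer matrix \cite{Shastry}, in fermionic form \cite{OWA} and up to
normalization, is
\begin{equation}\label{tau}
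\tau=\str_0\bigl(\Theta\,\mathcal L_1\Omega\,\mathcal L_2\Omega\cdots\mathcal L_L\Omega\bigr),
\qquad
g=(\lambda^{-1}-\lambda)(\omega-\omega^{-1}).
\end{equation}
To recover the usual parameters, set $\lambda=-i\tan\theta$ and $\omega=e^{-2h}$.
The constraint becomes $\sinh2h=\frac14U\sin2\theta$. Up to a diagonal
conjugation, $ir$ has the free-fermion six-vertex entries $\tan\theta$ and
$1/\cos\theta$, and the factor $i$ reflects the change of basis \eqref{gauge}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Derivation of the Q-Operators}
\label{sec:derivation}

\paragraph{Two Copies of the Fermionic Node.}

At $g=0$ the Bethe roots $y_n$ of the fermionic node are the occupied eigenvalues
of $S$. The operator with eigenvalues $\prod_n(1-ty_n)$ is then $\Gamma(1-tS)$.
We introduce a second copy with inverted roots, which is
$\Gamma(1-tS^{-1})$. The interaction turns $c^\dagger_{j\up}$ into the fermionic
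generator $c^\dagger_{j\up}n_{j\dn}$, and the anticommutator of the latter with
$c^\dagger_{j\dn}$ is $\eta_j^\dagger$. This suggests that both copies should be
corrected by a term which moves pairs. We therefore define
\begin{align}\label{P}
\bra{v}P(t)\ket{\psi}&=\exp\bigl(v(1-tS)\psi-tg\,\bar\pi W\pi\bigr),
\nonumber\\
\bra{v}\tP(t)\ket{\psi}&=\exp\bigl(v(1-tS^{-1})\psi-tg\,\bar\pi\tilde W\pi\bigr),
\end{align}
with two matrices $W,\tilde W$ to be determined. Both operators are polynomials in
$t$ and $g$, and they conserve $N_\up$ and $N_\dn$. Their expansions start as
$P=1-tX+\dots$ and $\tP=1-t\tilde X+\dots$, where
\begin{equation}
X=c^\dagger Sc+g\,\eta^\dagger W\eta,\qquad
\tilde X=c^\dagger S^{-1}c+g\,\eta^\dagger\tilde W\eta .
\end{equation}

\paragraph{Compatibility.}

The two copies should describe the same roots, and the energy should be
$\sum_n(y_n-1/y_n)$. In terms of the translation operator $Z=\Gamma(S)$ these
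requirements read
\begin{equation}\label{compat}
P(t)=(-t)^NZ\,\tP(1/t),\qquad H=X-\tilde X .
\end{equation}
Left multiplication by $(-t)^NZ$ replaces $v$ by $-tvS$ in a kernel, and hence
$\bar\pi$ by $t^2\bar\pi S$. So the first relation holds if $W=S\tilde W$, and the
second holds if $W-\tilde W=1$. Since $\Phi\neq1$, these equations have the unique
solution
\begin{equation}\label{W}
W=(1-S^{-1})^{-1},\qquad \tilde W=(S-1)^{-1}.
\end{equation}
We adopt \eqref{P} and \eqref{W} as the definition; this is the operator
\eqref{intro}. Both copies commute with $Z$ because $W$ commutes with $S$. By
\eqref{compat}, $P(t)$ has degree $N$ in $t$, and its leading coefficient
$(-1)^NZ$ is invertible.

The even quantities $\bar b=\bar\pi W$ and $b=W\pi$ are the unique quasi-periodic
solutions of
\begin{equation}\label{b}
\bar b_j-\bar b_{j-1}=\bar\pi_j,\qquad b_j-b_{j+1}=\pi_j .
\end{equation}
With their help the definition can be written as
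\begin{align}\label{action}
\bra{v}P(t)&=\bra{0}\exp\bigl(v(1-tS)c-tg\,\bar b\eta\bigr),
\nonumber\\
P(t)\ket{\psi}&=\exp\bigl(c^\dagger(1-tS)\psi-tg\,\eta^\dagger b\bigr)\ket{0}.
\end{align}

\paragraph{Commutativity.}

We now prove that
\begin{equation}\label{PP}
[P(t),P(s)]=0 .
\end{equation}
The strategy is that of \cite{PG}: the kernel of the product factorizes over the
sites, and the exchange of $t$ and $s$ changes it by terms which telescope. Put
\begin{equation}
\bar a_j=v_j-tv_{j+1},\qquad a_j=\psi_j-s\psi_{j-1},\qquad
\beta_j=-tg\,\bar b_j,\qquad \gamma_j=-sg\,b_j .
\end{equation}
By \eqref{action} and \eqref{site},
\begin{equation}
\bra{v}P(t)P(s)\ket{\psi}
=\prod_{j=1}^L\bigl[1+\bar a_ja_j+(\bar\pi(\bar a_j)+\beta_j)(\pi(a_j)+\gamma_j)\bigr]
=\prod_{j=1}^L\Delta_j\,e^{\mathcal N_j/\Delta_j},
\end{equation}
where
\begin{equation}
\Delta_j=1+\kappa\,\bar b_jb_j,\qquad \kappa=tsg^2,\qquad
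\mathcal N_j=\bar a_ja_j+\beta_j\pi(a_j)+\gamma_j\bar\pi(\bar a_j).
\end{equation}
The second form uses $\mathcal N_j^2=2\Delta_j\bar\pi(\bar a_j)\pi(a_j)$ and
$\mathcal N_j^3=0$. The factors $\Delta_j$ are symmetric in $t$ and $s$, while
expanding $\mathcal N_j$ gives
\begin{align}\label{antisym}
\frac{\mathcal N_j(t,s)-\mathcal N_j(s,t)}{s-t}
={}&(v_{j+1}\psi_j-v_j\psi_{j-1})+g\,(\bar b_j\pi_j-b_j\bar\pi_j)
\nonumber\\
&+gts\,(b_j\bar\pi_{j+1}-\bar b_j\pi_{j-1}).
\end{align}
It suffices to show that each of the three brackets, divided by $\Delta_j$, sums
to zero. The first sum equals
$\sum_jv_{j+1}\psi_j(\Delta_j^{-1}-\Delta_{j+1}^{-1})$. By \eqref{b} we have
$\Delta_{j+1}-\Delta_j=\kappa(\bar\pi_{j+1}b_{j+1}-\bar b_j\pi_j)$, and this is
annihilated by $v_{j+1}\psi_j$. For the other two, let $f$ be the power series
with $f(0)=0$ and $f'(x)=1/(1+\kappa x)$. Since $\pi_j^2=\bar\pi_j^2=0$, the Taylor
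expansions around $\bar b_jb_j$ stop at first order, and \eqref{b} gives
\begin{align}
\Delta_j^{-1}(\bar b_j\pi_j-b_j\bar\pi_j)&=f(\bar b_{j-1}b_j)-f(\bar b_jb_{j+1}),
\nonumber\\
\Delta_j^{-1}(b_j\bar\pi_{j+1}-\bar b_j\pi_{j-1})&=f(\bar b_{j+1}b_j)-f(\bar b_jb_{j-1}).
\end{align}
The arguments of $f$ are nilpotent and periodic in $j$, so both sums vanish. This
proves \eqref{PP}. By \eqref{compat} it follows that $P(t)$, $\tP(s)$ and $H$ all
commute.

\paragraph{Particle--Hole Images.}

The empty state $\circ$ of a site can be traded for any of the states $\up$, $\dn$
and $\bullet=\up\dn$. Displaying the parameters as $P(t;g,\phi_\up,\phi_\dn)$, we
define
\begin{align}\label{Pa}
P_\circ&=P(t;g,\phi_\up,\phi_\dn),&
P_\up&=\mathcal C_\up P(t;-g,\phi_\up^{-1},\phi_\dn),
\nonumber\\
P_\bullet&=\mathcal C_\up\mathcal C_\dn P(t;g,\phi_\up^{-1},\phi_\dn^{-1}),&
P_\dn&=\mathcal C_\dn P(t;-g,\phi_\up,\phi_\dn^{-1}),
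\end{align}
and in the same way $\tP_\circ,\tP_\up,\tP_\dn,\tP_\bullet$. All of them exist by
\eqref{twist}. For each fixed label $e\in\{\circ,\up,\dn,\bullet\}$, the operators
$P_e(t)$ and $\tP_e(s)$ form a commuting family.

\paragraph{Mixed Product.}

The operators of the bosonic nodes arise when the two copies are multiplied. Write
$\bar\xi=v_\dn$ and $\xi=\psi_\dn$. Let $O[\bar\xi,\xi]$ be the matrix element of
$O$ between coherent states of the down spins alone. It is an operator on the up
spins with Grassmann coefficients, and it determines $O$. We introduce the matrices
\begin{gather}
\Xi=\diag(\xi_j),\qquad \bar\Xi=\diag(\bar\xi_j),\qquad
\mathsf n=\bar\Xi\Xi=-\Xi\bar\Xi,\qquad
A=1-tS,\qquad \tilde A=1-tS^{-1},
\nonumber\\
W_{\rm c}=(1-S_{\phi_\up\phi_\dn}^{-1})^{-1},\qquad
W_{\rm s}=(1-S_{\phi_\up/\phi_\dn}^{-1})^{-1}.
\end{gather}
The definitions \eqref{P} and \eqref{Pa} say that
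\begin{align}\label{partial}
P_\circ(t)[\bar\xi,\xi]&=e^{\bar\xi A\xi}\;\Gamma\bigl(A-tg\,\bar\Xi W_{\rm c}\Xi\bigr),
\nonumber\\
\tP_\up(t)[\bar\xi,\xi]&=e^{\bar\xi\tilde A\xi}\;\cG\bigl(A+tg\,\Xi W_{\rm s}\bar\Xi\bigr).
\end{align}
In the second line the map $\mathcal C_\up$ has transposed the matrix. The
transpose of $\tilde W$ at twist $\phi_\dn/\phi_\up$ is $-W_{\rm s}$, and the
reordering of $\bar\xi$ and $\xi$ gives another sign.

Put $\bar\xi'=\bar\xi A$ and $\xi'=\tilde A\xi$, with diagonal matrices $\bar\Xi'$
and $\Xi'$. We claim that
\begin{equation}\label{product}
\bigl(P_\circ(t)\tP_\up(t)\bigr)[\bar\xi,\xi]
=e^{\bar\xi A\tilde A\xi}\;\Gamma\bigl(A-tg\,\bar\Xi W_{\rm c}\Xi'\bigr)\,
\cG\bigl(A+tg\,\Xi W_{\rm s}\bar\Xi'\bigr).
\end{equation}
To see this, let $\nu_j=\mathcal C_\up(\eta_j^\dagger)=c_{j\up}c^\dagger_{j\dn}$.
For a set $I$ of sites, denote the products over $I$ by $\eta_I$ and $\nu_I$.
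Expanding the pair terms in \eqref{P} gives
\begin{equation}
\bra{\bar\xi}P_\circ(t)=\sum_IF_I\,\bra{\bar\xi'}\eta_I,\qquad
\tP_\up(t)\ket{\xi}=\sum_J\nu_J\ket{\xi'}\,G_J,
\end{equation}
where $F_I$ and $G_J$ act on the up spins only. Now $\eta_j$ and $\nu_k$ commute
for all $j,k$, since for $j=k$ both products vanish. Hence
\begin{equation}
\bra{\bar\xi'}\eta_I\nu_J\ket{\xi'}=\bra{\bar\xi'}\nu_J\eta_I\ket{\xi'}
=e^{\bar\xi'\xi'}\prod_{j\in I}(\xi'_jc_{j\up})\prod_{k\in J}(c_{k\up}\bar\xi'_k),
\end{equation}
and summing over $I$ and $J$ yields \eqref{product}.

The two matrices in \eqref{product} have a common factor. With the appropriate
twists in each shift, $\Xi'=\Xi-tS^{-1}\Xi S$ and
$\bar\Xi'=\bar\Xi-tS^{-1}\bar\Xi S$. The identity $WS^{-1}=W-1$ then gives
\begin{equation}
W_{\rm c}\Xi'=W_{\rm c}\Xi A+t\,\Xi S,\qquad
W_{\rm s}\bar\Xi'=W_{\rm s}\bar\Xi A+t\,\bar\Xi S .
\end{equation}
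Define
\begin{equation}
\mathsf a=1-tg\,\bar\Xi W_{\rm c}\Xi,\qquad
\mathsf b=1+tg\,\Xi W_{\rm s}\bar\Xi,\qquad
\mathsf C=1-t(1+tg\,\mathsf n)S .
\end{equation}
Because $\Xi^2=\bar\Xi^2=0$, the matrices $\mathsf a$ and $\mathsf b$ commute, and
each of them fixes $\mathsf n$ when multiplied from either side. The matrices in
\eqref{product} are therefore
\begin{equation}
\mathsf aA-t^2g\,\mathsf nS=\mathsf a\mathsf C,\qquad
\mathsf bA-t^2g\,\mathsf nS=\mathsf b\mathsf C .
\end{equation}
By \eqref{Gamma} the common factor reduces to its determinant,
\begin{equation}\label{detC}
\Gamma(\mathsf a\mathsf C)\cG(\mathsf b\mathsf C)=\det\mathsf C\;\Gamma(\mathsf a)\cG(\mathsf b),
\qquad
\det\mathsf C=1-\phi_\up t^L\,e^{tg\bar\xi\xi}.
\end{equation}

Finally $A\tilde A=t(u-S-S^{-1})$ with $u=t+1/t$. Apart from the factor $t^L$ in
\eqref{detC} and a rescaling of $\xi$, the result thus depends on $t$ only through
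$u$. We define the operator $Q(u)$ by
\begin{equation}\label{Q}
Q(u)[\bar\xi,\xi]=e^{\bar\xi(u+g/2-S-S^{-1})\xi}\;
\Gamma\bigl(1-g\,\bar\Xi W_{\rm c}\Xi\bigr)\,\cG\bigl(1+g\,\Xi W_{\rm s}\bar\Xi\bigr).
\end{equation}
It is a monic polynomial in $u$ of degree $N_\dn$. The rescaling $\xi\to t\xi$
amounts to multiplication by $t^{N_\dn}$, and the exponential in \eqref{detC}
shifts $u$ by $g$. We have proved that
\begin{equation}\label{QQ1}
P_\circ(t)\tP_\up(t)=t^{N_\dn}\bigl[Q(u-g/2)-\phi_\up t^L\,Q(u+g/2)\bigr].
\end{equation}

\paragraph{Opposite Order.}

The adjoints $\nu_j^\dagger$ and $\eta_k^\dagger$ also commute, so the same argument
gives
\begin{equation}
\bigl(\tP_\up(t)P_\circ(t)\bigr)[\bar\xi,\xi]
=e^{\bar\xi\tilde AA\xi}\;\cG\bigl(A+tg\,\Xi''W_{\rm s}\bar\Xi\bigr)\,
\Gamma\bigl(A-tg\,\bar\Xi''W_{\rm c}\Xi\bigr),
\end{equation}
with $\Xi''=\Xi-tS\Xi S^{-1}$ and $\bar\Xi''=\bar\Xi-tS\bar\Xi S^{-1}$. This time
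\begin{equation}
\Xi''W_{\rm s}=A\Xi W_{\rm s}+tS\Xi,\qquad
\bar\Xi''W_{\rm c}=A\bar\Xi W_{\rm c}+tS\bar\Xi .
\end{equation}
The two matrices are therefore $\mathsf C'\mathsf b$ and $\mathsf C'\mathsf a$, where
$\mathsf C'=1-tS(1+tg\,\mathsf n)$ has the same determinant as $\mathsf C$. The
operator $\cG(\mathsf b)=\det\mathsf b\;\Gamma(\mathsf b^{-1})$ commutes with
$\Gamma(\mathsf a)$, and we arrive at \eqref{detC} again. Hence
\begin{equation}\label{mixed}
[P_\circ(t),\tP_\up(t)]=0 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Q-System}
\label{sec:system}

\paragraph{Operators.}

The fermionic nodes carry the operators $P_e(t)$ and $\tP_e(t)$ of \eqref{Pa}. They
are polynomials with constant term $1$ and degrees
\begin{equation}
K_\circ=N,\qquad K_\up=L-N_\up+N_\dn,\qquad K_\dn=L+N_\up-N_\dn,\qquad K_\bullet=2L-N .
\end{equation}
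The bosonic nodes carry four operators $Q_{a\sigma}(u)$, with $a=\circ,\bullet$ and
$\sigma=\up,\dn$. We let $Q_{\circ\up}$ be the operator \eqref{Q}, and we obtain
$Q_{\circ\dn}$ from it by exchanging the two spins and their twists. Inverting
both twists and applying $\mathcal C_\up\mathcal C_\dn$ turns these two into
$Q_{\bullet\dn}$ and $Q_{\bullet\up}$, respectively. They are monic, and their
degrees and associated twists are
\begin{equation}
\begin{array}{c|cccc}
a\sigma&\circ\up&\circ\dn&\bullet\up&\bullet\dn\\\hline
M_{a\sigma}&N_\dn&N_\up&L-N_\up&L-N_\dn\\
\phi_{a\sigma}&\phi_\up&\phi_\dn&\phi_\dn^{-1}&\phi_\up^{-1}
\end{array}
\end{equation}

\paragraph{Main Result.}

Write $u=t+1/t$ and $Q^\pm=Q(u\pm g/2)$.

\emph{For every $L\geq2$, every $g$ and all twists obeying \eqref{twist}, the
operators $P_e$, $\tP_e$ and $Q_{a\sigma}$ commute with each other at arbitrary
spectral parameters, and they commute with $H$, $N_\up$ and $N_\dn$. They satisfy
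the fermionic relations}
\begin{equation}\label{QQF}
P_a(t)\tP_\sigma(t)=t^{M_{a\sigma}}\bigl(Q^-_{a\sigma}-\phi_{a\sigma}t^LQ^+_{a\sigma}\bigr).
\end{equation}
\emph{If $I$ and $J$ are the two labels $a\sigma$ which contain a given symbol $e$,
they satisfy the bosonic relation}
\begin{equation}\label{QQB}
\phi_IQ_I^+Q_J^--\phi_JQ_I^-Q_J^+=(\phi_I-\phi_J)\,t^{-K_e}P_e(t)\tP_e(t).
\end{equation}
\emph{Their determinant is constant,}
\begin{equation}\label{QQD}
Q_{\circ\up}(u)Q_{\bullet\dn}(u)-Q_{\circ\dn}(u)Q_{\bullet\up}(u)
=\phi_\up+\phi_\up^{-1}-\phi_\dn-\phi_\dn^{-1}.
\end{equation}
\emph{For fixed twists and all but finitely many $g$, the coefficients of $P_\circ$
alone generate a maximal commutative algebra, with one-dimensional joint
eigenspaces.}

The relations \eqref{QQF} are the images of \eqref{QQ1} under the maps that define
the $Q_{a\sigma}$. For the same reason \eqref{mixed} gives
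$[P_a(t),\tP_\sigma(t)]=0$ for all four labels $a\sigma$. We now prove the
remaining statements.

\paragraph{Commuting Family.}

At $g=0$ the eigenvalues of $P_\circ(t)$ are $\prod_{y\in Y}(1-ty)$, where $Y$ runs
over all sets of solutions of $y^L=\phi_\up$ or $y^L=\phi_\dn$. These $2L$ solutions
are distinct, so the $4^L$ polynomials are distinct. By \eqref{twist} the same is
true for every $P_e$ and $\tP_e$. The discriminants of their characteristic
polynomials are thus non-zero polynomials in $(t,g)$. Fix $g$ outside a finite
set. Then all eight operators have simple spectrum for all but finitely many $t$.

The commutant of an operator with simple spectrum consists of the polynomials in
that operator, and it has dimension $4^L$. Two commuting operators with simple
spectrum therefore have the same commutant. By \eqref{PP} and \eqref{compat}, the
commutants of $P_e(t)$ and $\tP_e(t)$ coincide and do not depend on the generic
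value of $t$. Call this algebra $\mathcal A_e$. The relations
$[P_a(t),\tP_\sigma(t)]=0$ show that all four $\mathcal A_e$ are equal to a single
commutative algebra $\mathcal A$, which contains $H$, $N_\up$ and $N_\dn$.

Next take \eqref{QQF} at $t$ and at $1/t$. For $t^{2L}\neq1$ these are two
independent linear equations for $Q^\pm_{a\sigma}$ with inhomogeneous terms in
$\mathcal A$. Hence $Q_{a\sigma}(u)\in\mathcal A$. All commutators are polynomial in
$g$, so they vanish at the excluded values as well.

\paragraph{Bosonic Relations.}

Both sides of \eqref{QQB} are polynomial in $g$ and rational in the twists. We may
therefore assume that the four numbers $\phi_\up^{\pm1},\phi_\dn^{\pm1}$ are distinct
and that $g$ is small. The operators then have a joint eigenbasis which depends
continuously on $g$. On an eigenvector write $P_e=\prod_n(1-ty_n)$, so that
\begin{equation}\label{Pi}
\tP_e=\prod_n(1-t/y_n),\qquad
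t^{-K_e}P_e\tP_e=\prod_{n=1}^{K_e}(u-y_n-1/y_n).
\end{equation}
The numbers $y_n+1/y_n$ are distinct at $g=0$, and hence for small $g$. For each
$n$, one of the points $t=y_n^{\pm1}$ is a zero of the factor with label $e$ in
\eqref{QQF}. At this point $Q_I^-=\phi_It^LQ_I^+$ and $Q_J^-=\phi_Jt^LQ_J^+$, so the
left-hand side of \eqref{QQB} vanishes at $u=y_n+1/y_n$. It is a polynomial in $u$
of degree $M_I+M_J=K_e$ with leading coefficient $\phi_I-\phi_J$. This proves
\eqref{QQB}.

\paragraph{Determinant.}

Let $\mathcal D(u)$ be the left-hand side of \eqref{QQD}. Insert \eqref{QQF} into
the identity
$(P_\circ\tP_\up)(P_\bullet\tP_\dn)=(P_\circ\tP_\dn)(P_\bullet\tP_\up)$ and divide by
$t^{2L}$. The result is
\begin{align}
t^{-L}\mathcal D^-+t^L\mathcal D^+
={}&\phi_\up Q^+_{\circ\up}Q^-_{\bullet\dn}+\phi_\up^{-1}Q^-_{\circ\up}Q^+_{\bullet\dn}
\nonumber\\
&-\phi_\dn Q^+_{\circ\dn}Q^-_{\bullet\up}-\phi_\dn^{-1}Q^-_{\circ\dn}Q^+_{\bullet\up}.
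\end{align}
The right-hand side is invariant under $t\to1/t$, which forces
$\mathcal D^+=\mathcal D^-$. For $g\neq0$ the polynomial $\mathcal D$ is thus
constant, and the coefficient of $t^L$ gives its value. The case $g=0$ follows by
continuity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shastry's Transfer Matrix}
\label{sec:transfer}

One more kind of mixed product remains, that of $P_\circ$ with $\tP_\bullet$. We
show that it produces the transfer matrix \eqref{tau}:
\begin{equation}\label{TQ}
(1-\Phi)\,\tau=\lambda^{2L-N}\Bigl[
P_\circ(\lambda\omega)\,\tP_\bullet(\omega/\lambda)
-\Phi\,\omega^{2L}\,P_\circ(\lambda/\omega)\,\tP_\bullet\bigl(1/(\lambda\omega)\bigr)\Bigr].
\end{equation}
In particular $\tau$ commutes with all Q-operators, and the transfer matrices
commute among themselves.

\paragraph{Hole Kernels.}

Let $\ket{\bullet}=\prod_j\eta_j^\dagger\ket{0}$. For a second odd row vector $v'$
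put $\hket{v'}=e^{-v'c}\ket{\bullet}$. The matrix element $\bra{v}O\hket{v'}$ again
determines $O$, and on a single site $\langle v\hket{v'}=\bar\pi(v-v')$. We shall
use the combinations
\begin{gather}
p_j=v_j-\lambda v'_j,\qquad q_j=\lambda v_j-v'_j,
\nonumber\\
D_j=\bar\pi(p_j),\qquad E_j=\bar\pi(q_{j+1}),\qquad
R_j=p_{j\up}q_{j+1,\dn}+q_{j+1,\up}p_{j\dn}.
\end{gather}
They obey $D_j^2=E_j^2=R_jD_j=R_jE_j=0$.

\paragraph{Kernel of the Transfer Matrix.}

Let $\alpha,\alpha'$ be odd doublets on the auxiliary site. Then
\begin{align}
\bra{\alpha,v_j}\mathcal L_j\hket{\alpha',v'_j}
&=\bar\pi\bigl(\lambda\alpha+(1-\lambda^2)v_j-\alpha'\bigr)\,\bar\pi(\alpha-q_j)
\nonumber\\
&=\bar\pi(p_j-\alpha')\,\bar\pi(\alpha-q_j),
\end{align}
because the last factor allows us to set $\alpha=q_j$ in the first. Thus
$\bra{v_j}\mathcal L_j\hket{v'_j}$ is the rank one operator $\hket{q_j}\bra{p_j}$ on
the auxiliary site. Since $\Theta\hket{q_1}=\hket{q_{L+1}}$, the supertrace
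factorizes,
\begin{equation}\label{taukernel}
\bra{v}\tau\hket{v'}=\prod_{j=1}^Lw_j,\qquad
w_j=\bra{p_j}\Omega\hket{q_{j+1}}=D_j-\omega R_j+E_j .
\end{equation}

\paragraph{Kernel of the Mixed Product.}

Let $\bar b'$ be defined from $v'$ as $\bar b$ is from $v$. We apply
$\mathcal C_\up\mathcal C_\dn$, which maps $\eta^\dagger$ to $-\eta$, to the analogue of
\eqref{action} for $\tP$ with inverted twists. In that formula the sequence
$(\tilde W\pi)_j=b_{j+1}$ obeys the same difference equation and twist as
$\bar b'_j$ when $\psi=v'$. Therefore
\begin{equation}
\tP_\bullet(s)\hket{v'}=\exp\bigl(-v'(1-sS)c+sg\,\bar b'\eta\bigr)\ket{\bullet}.
\end{equation}
Note also that $\lambda^{2L-N}\hket{v'}=\hket{\lambda v'}$. Combining this with
\eqref{action} and \eqref{site}, we find for any non-zero $\mu$
\begin{gather}
\bra{v}P_\circ(\lambda\mu)\tP_\bullet(\mu/\lambda)\,\lambda^{2L-N}\hket{v'}=\prod_{j=1}^LF_j(\mu),
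\nonumber\\
F_j(\mu)=D_j-\mu R_j+\mu^2E_j+\mu x_j,\qquad x_j=-g\lambda(\bar b_j-\bar b'_j).
\end{gather}
Put $\delta=\omega-\omega^{-1}$, so that the constraint in \eqref{tau} reads
$g\lambda=(1-\lambda^2)\delta$. Together with
$\bar\pi(p_j)-\bar\pi(q_j)=(1-\lambda^2)(\bar\pi(v_j)-\bar\pi(v'_j))$ and \eqref{b},
it gives $x_j-x_{j-1}=\delta(E_{j-1}-D_j)$. The sequence
$\zeta_j=\omega(x_j+\delta E_j)$ then satisfies
\begin{gather}
\zeta_j-\zeta_{j-1}=\omega\delta(E_j-D_j),\qquad \zeta_{j+L}=\Phi\zeta_j,
\nonumber\\
F_j(\omega)=w_j+\zeta_j,\qquad \omega^2F_j(1/\omega)=w_j+\zeta_{j-1}.
\end{gather}

\paragraph{Wronskian.}

The relations among $D_j$, $E_j$ and $R_j$ imply $w_j(\zeta_j-\zeta_{j-1})=0$. Expand
the products $\prod_j(w_j+\zeta_j)$ and $\prod_j(w_j+\zeta_{j-1})$. Consider the terms
in which $\zeta$ is chosen at the sites $j_1<\dots<j_m$, with $m\geq1$, and set
$j_0=j_m-L$. The factors $w_k$ at the other sites allow us to replace
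$\zeta_{j_i-1}$ by $\zeta_{j_{i-1}}$ for $i=1,\dots,m$. Since
$\zeta_{j_0}=\Phi^{-1}\zeta_{j_m}$, the term of the second product is $\Phi^{-1}$
times the term of the first. Only $m=0$ survives in the difference,
\begin{equation}
\prod_{j=1}^L(w_j+\zeta_j)-\Phi\prod_{j=1}^L(w_j+\zeta_{j-1})=(1-\Phi)\prod_{j=1}^Lw_j .
\end{equation}
By \eqref{taukernel} this is the relation \eqref{TQ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Spectrum}
\label{sec:spectrum}

\paragraph{Hermiticity.}

Let $U$ and $\varphi_\sigma$ be real. Then $S$ is unitary, $W^\dagger=-\tilde W$ and
$g^*=-g$. The two copies are consequently adjoint to each other,
\begin{equation}
P_e(t)^\dagger=\tP_e(t^*).
\end{equation}
The commutative algebra generated by these operators and the particle numbers is
closed under taking adjoints. It contains $H$, and by \eqref{QQF} and \eqref{TQ} it
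contains the $Q_{a\sigma}$ and $\tau$. Hence there is an orthonormal basis of
eigenvectors of $H_{\rm Hub}$ in which all these operators are diagonal.

\paragraph{Lieb--Wu Equations.}

On any vector of this basis write
\begin{equation}
P_\circ(t)=\prod_{n=1}^N(1-ty_n),\qquad y_n=ie^{-ik_n},\qquad
Q_{\circ\up}(u)=\prod_{m=1}^{N_\dn}(u-2\Lambda_m),
\end{equation}
with complex $k_n$ and $\Lambda_m$. The compatibility relations \eqref{compat} give
the eigenvalue of $H_{\rm Hub}$ as $-2\sum_n\cos k_n$. Evaluating \eqref{QQF} at
$t=1/y_n$, where $u=2\sin k_n$, we obtain
\begin{equation}
e^{ik_nL}\prod_m\bigl(\sin k_n-\Lambda_m-\tfrac i4U\bigr)
=e^{i\varphi_\up}\prod_m\bigl(\sin k_n-\Lambda_m+\tfrac i4U\bigr).
\end{equation}
Next we evaluate \eqref{QQB} for $e=\circ$ at $u=2\Lambda_m\pm g/2$, use \eqref{Pi}
and eliminate $Q_{\circ\dn}(2\Lambda_m)$. This gives
\begin{align}
&e^{i\varphi_\dn}\prod_l\bigl(\Lambda_m-\Lambda_l-\tfrac i2U\bigr)
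\prod_n\bigl(\Lambda_m-\sin k_n+\tfrac i4U\bigr)
\nonumber\\
&\qquad=-e^{i\varphi_\up}\prod_l\bigl(\Lambda_m-\Lambda_l+\tfrac i2U\bigr)
\prod_n\bigl(\Lambda_m-\sin k_n-\tfrac i4U\bigr).
\end{align}
These are the twisted equations of Lieb and Wu \cite{LW} with denominators cleared.
They hold for all $4^L$ basis vectors and at every filling. The zeros of $P_\circ$
and $Q_{\circ\up}$ are therefore the two levels of Bethe roots.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:concl}

We have constructed the Baxter Q-operators of the twisted Hubbard chain. They are
given by \eqref{P}, \eqref{W} and \eqref{Q} together with their particle--hole
images. They commute, they satisfy the Q-system \eqref{QQF}--\eqref{QQD}, and they
give Shastry's transfer matrix through \eqref{TQ}. The functional relations studied
in \cite{CCMT,EV} thus have an explicit operator realization on the finite chain.

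Our doubling of the fermionic Q-operator resembles that of the node in \cite{BGM}. It fixed the
pair term, it produced the Hamiltonian as a difference, and the products of the two
copies supplied all remaining operators. The non-local matrix $W$ has the form of a
twisted oscillator propagator, as one would expect from \cite{BLMS,FLMS}. The
coefficient $X+\tilde X$ is a twisted, finite-length counterpart of a generator of
the Yangian of Uglov and Korepin \cite{UK}.

Some questions are not addressed here. The operators have poles where
\eqref{twist} fails, as do those of the rational chains \cite{BLMS}, and we have not
studied their regularization at the periodic point. We have also not asked whether
every polynomial solution of the Q-system belongs to a state. Finally, it would be
natural to extend the construction to the inhomogeneous chain needed for AdS/CFT
\cite{Beisert}, and to the deformed chain of \cite{BGM}, where the kernels should
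come from representations of a Borel subalgebra of the doubled algebra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}\small

\bibitem{Baxter} R.~J.~Baxter, \emph{Partition function of the eight-vertex lattice
model}, Ann.\ Phys.\ 70 (1972) 193.

\bibitem{PG} V.~Pasquier and M.~Gaudin, \emph{The periodic Toda chain and a matrix
generalization of the Bessel function recursion relations}, J.\ Phys.\ A25 (1992) 5243.

\bibitem{Derkachov} S.~E.~Derkachov, \emph{Baxter's Q-operator for the homogeneous
XXX spin chain}, J.\ Phys.\ A32 (1999) 5299.

\bibitem{BLZ} V.~V.~Bazhanov, S.~L.~Lukyanov and A.~B.~Zamolodchikov,
\emph{Integrable structure of conformal field theory II. Q-operator and DDV
equation}, Commun.\ Math.\ Phys.\ 190 (1997) 247.

\bibitem{BLMS} V.~V.~Bazhanov, T.~{\L}ukowski, C.~Meneghelli and M.~Staudacher,
\emph{A shortcut to the Q-operator}, J.\ Stat.\ Mech.\ (2010) P11002.

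\bibitem{BT} V.~V.~Bazhanov and Z.~Tsuboi, \emph{Baxter's Q-operators for
supersymmetric spin chains}, Nucl.\ Phys.\ B805 (2008) 451.

\bibitem{FLMS} R.~Frassek, T.~{\L}ukowski, C.~Meneghelli and M.~Staudacher,
\emph{Oscillator construction of $su(n|m)$ Q-operators}, Nucl.\ Phys.\ B850 (2011) 175.

\bibitem{FH} E.~Frenkel and D.~Hernandez, \emph{Baxter's relations and spectra of
quantum integrable models}, Duke Math.\ J.\ 164 (2015) 2407.

\bibitem{KLT} V.~Kazakov, S.~Leurent and Z.~Tsuboi, \emph{Baxter's Q-operators and
operatorial B\"acklund flow for quantum (super)-spin chains},
Commun.\ Math.\ Phys.\ 311 (2012) 787.

\bibitem{Book} F.~H.~L.~Essler, H.~Frahm, F.~G\"ohmann, A.~Kl\"umper and
V.~E.~Korepin, \emph{The one-dimensional Hubbard model}, Cambridge University Press (2005).

\bibitem{LW} E.~H.~Lieb and F.~Y.~Wu, \emph{Absence of Mott transition in an exact
solution of the short-range, one-band model in one dimension},
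Phys.\ Rev.\ Lett.\ 20 (1968) 1445.

\bibitem{Shastry} B.~S.~Shastry, \emph{Exact integrability of the one-dimensional
Hubbard model}, Phys.\ Rev.\ Lett.\ 56 (1986) 2453; \emph{Decorated star-triangle
relations and exact integrability of the one-dimensional Hubbard model},
J.\ Stat.\ Phys.\ 50 (1988) 57.

\bibitem{OWA} E.~Olmedilla, M.~Wadati and Y.~Akutsu, \emph{Yang--Baxter relations
for spin models and fermion models}, J.\ Phys.\ Soc.\ Japan 56 (1987) 2298.

\bibitem{MR} M.~J.~Martins and P.~B.~Ramos, \emph{The quantum inverse scattering
method for Hubbard-like models}, Nucl.\ Phys.\ B522 (1998) 413.

\bibitem{Beisert} N.~Beisert, \emph{The analytic Bethe ansatz for a chain with
centrally extended $su(2|2)$ symmetry}, J.\ Stat.\ Mech.\ (2007) P01017.

\bibitem{CCMT} A.~Cavagli\`a, M.~Cornagliotto, M.~Mattelliano and R.~Tateo,
\emph{A Riemann--Hilbert formulation for the finite temperature Hubbard model},
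JHEP 06 (2015) 015.

\bibitem{EV} S.~Ekhammar and D.~Volin, \emph{Monodromy bootstrap for $SU(2|2)$
quantum spectral curves: from Hubbard model to AdS$_3$/CFT$_2$}, JHEP 03 (2022) 192.

\bibitem{GKLV} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, \emph{Quantum
spectral curve for planar $\mathcal N=4$ super-Yang--Mills theory},
Phys.\ Rev.\ Lett.\ 112 (2014) 011602.

\bibitem{BLN} N.~Beisert, M.~de~Leeuw and P.~Nag, \emph{Fusion for the
one-dimensional Hubbard model}, J.\ Phys.\ A48 (2015) 324002.

\bibitem{PP} V.~Popkov and T.~Prosen, \emph{Infinitely dimensional Lax structure for
the one-dimensional Hubbard model}, Phys.\ Rev.\ Lett.\ 114 (2015) 127201.

\bibitem{Fukai} K.~Fukai, \emph{All local conserved quantities of the
one-dimensional Hubbard model}, arXiv:2301.03621.

\bibitem{BGM} N.~Beisert, W.~Galleas and T.~Matsumoto, \emph{A quantum affine
algebra for the deformed Hubbard chain}, arXiv:1102.5700.

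\bibitem{UK} D.~B.~Uglov and V.~E.~Korepin, \emph{The Yangian symmetry of the
Hubbard model}, Phys.\ Lett.\ A190 (1994) 238.

\end{thebibliography}

\end{document}
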